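\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage{tikz}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hy}{\mathbb{H}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\KVol}{\operatorname{KVol}}

\begin{document}

\title{Algebraic intersection in the Teichm\"uller disks of staircases:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cheboui, Kessi and Massart describing KVol on the Teichm\"uller disks of the staircase surfaces $St(2s-1)$. It rests on one count of crossings and one quadratic inequality.
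\end{abstract}

\section{Introduction}

\subsection{Definitions}

Consider a closed oriented surface $X$ with a Riemannian metric, possibly with cone points. Write $l$ for length and $\Int$ for the algebraic intersection form, and set
\begin{equation}\label{def}
\KVol(X)=\Vol(X)\,\sup_{\alpha,\beta}\frac{\Int(\alpha,\beta)}{l(\alpha)\,l(\beta)},
\end{equation}
where $\alpha$ and $\beta$ are piecewise smooth closed curves. This scale-invariant quantity was studied by Massart and Muetzel \cite{MM}. Its first exact values in higher genus were obtained by Cheboui, Kessi and Massart \cite{CKM}, for the following surfaces.

Fix $s\geq2$ and put $n=2s-1$. The staircase $St(n)$ consists of unit squares $Q_1,\dots,Q_n$ (Figure \ref{stairs}). The right side of $Q_j$ is glued to the left side of $Q_{\sigma(j)}$, and its top side to the bottom side of $Q_{\tau(j)}$, where
\[
\sigma=(1)(2\;3)(4\;5)\cdots(n-1\;\,n),\qquad \tau=(1\;2)(3\;4)\cdots(n-2\;\,n-1)(n).
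\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\foreach \x/\y/\j in {2/2/1,2/1/2,1/1/3,1/0/4,0/0/5}{
 \draw (\x,\y) rectangle ++(1,1);
 \node at (\x+0.5,\y+0.5) {$Q_{\j}$};}
\end{tikzpicture}
\caption{$St(5)$. Each row and each column closes up into a cylinder.}\label{stairs}
\end{figure}

\subsection{The Teichm\"uller disk of $St(2s-1)$}

For $z=x+iy$ in the upper half-plane $\Hy$, let $X_s(z)$ be the image of $St(n)$ under the linear map $(p,q)\mapsto p+qz$. Its area is $ny$. We use the same setting as \cite[\S1.2]{CKM}. The Veech group of $St(n)$, that is, the group of derivatives of its orientation-preserving affine homeomorphisms, is the group $\Gamma$ generated by
\[
T=\begin{pmatrix}1&2\\0&1\end{pmatrix}\quad\text{and}\quad R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
(see \cite{Sch}). The Teichm\"uller disk $\mathcal{T}_s$ is the family of the $X_s(z)$ up to similarity. It is identified with $\Gamma\backslash\Hy$, and a fundamental domain is the ideal triangle
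\[
\cD=\{z\in\Hy:\ |x|\leq1,\ |z|\geq1\}.
\]
We therefore regard $\KVol$ as a function on $\cD$.

\subsection{Statement and discussion of the results}

Write $d$ for the hyperbolic distance and $\gamma_{r,r'}$ for the geodesic with endpoints $r,r'$. Let $\cZ_0$ be the union of the $\gamma_{r,r'}$ with $r,r'\in\Z\cup\{\infty\}$, and let $\cZ=\Gamma\cZ_0$. Put
\[
J(z)=\frac{y}{(1-|x|)^2+y^2},\qquad V=\{J>1\}.
\]
Thus $V$ is the union of the two open disks $(x\pm1)^2+(y-\frac12)^2<\frac14$, denoted $V_{\pm1}$ in \cite{CKM}.

\begin{theorem}[Cheboui--Kessi--Massart]\label{main}
For every $s\geq2$ and every $z\in\cD$,
\begin{equation}\label{formula}
\KVol(X_s(z))=(2s-1)\max\Big\{J(z),\ \frac1{\cosh d(z,\cZ)}\Big\}.
\end{equation}
Moreover, as a function on $\cD$, $\KVol$ has the following properties.
\begin{enumerate}
\item[(a)] Its minimum is $(2s-1)\sqrt{143/144}$, attained exactly at the two points $(\pm\frac9{14},\frac{\sqrt{143}}{14})$.
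\item[(b)] It is greater than $2s-1$ on $V$, and tends to infinity as $z\to\pm1$.
\item[(c)] It is at most $2s-1$ outside $V$, with equality if and only if $z\in\cZ\cup\partial V$.
\item[(d)] It tends to $2s-1$ as $y\to\infty$.
\end{enumerate}
\end{theorem}

This is Theorem 1.1 of \cite{CKM}, with one correction. The arXiv version of that paper omits the horocycles $\partial V$ from the equality case in (c), although its own formula for $\KVol$ gives the value $2s-1$ on them. They must be included: see Remark \ref{boundary}.

The outline of the proof comes from \cite{CKM}. One compares saddle connections with their projections to a torus, shows that pairs of directions not associated with $\cZ$ lose a definite fraction of their intersection, and looks for the points farthest from $\cZ$. The geodesics used in Lemma \ref{far} are also taken from there. We do not use any lemma of that paper, and we treat the two main steps differently.

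First, \cite{CKM} computes the full intersection matrix of $St(n)$ and bounds the fraction by $9/10$ by following blocks of crossings through nine subcases, spread over the two cusps. We instead retile the surface in a basis adapted to the two saddle connections. The crossings then fall into $a$ runs of at least $m$ points each, and either about half of each run or about half of the runs are lost (Lemma \ref{gap}). This handles both cusps at once, needs no intersection matrix, and gives $7/9$.

Second, \cite{CKM} locates the minimum by covering a region with infinitely many neighbourhoods of geodesics, referring to a figure for the overlaps. In the coordinate $1/(1-z)$ the infinite family consists of vertical lines, and the problem reduces to a quadratic inequality (Lemma \ref{far}).

Formulas of the shape $1/\cosh d$ were later proved for some non-arithmetic Veech surfaces in \cite{BLM,B,BP}, and we borrow this way of writing the result. Those papers also cut saddle connections into pieces, in order to estimate lengths and intersections on one particular surface of the disk. Saddle connections winding around a smallest cylinder, as in Lemma \ref{gap}(ii), are used in \cite{CKM} and \cite{B}. We know of no other proof of Theorem \ref{main}.

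\section{Preliminaries}

\subsection{$St(2s-1)$}\label{staircase}

The permutation $\tau\sigma=(1\;2\;4\cdots n-1\;\,n\;\,n-2\cdots3)$ is an $n$-cycle. As $n$ is odd, so is the commutator $(\tau\sigma)^2$. Hence all the corners of the squares form a single point $S$, which is the whole preimage of $0$ under the covering $St(n)\to\R^2/\Z^2$. It follows that a saddle connection is a simple closed curve whose holonomy is a primitive vector $(p,q)\in\Z^2$. Its length on $X_s(z)$ is $|p+qz|$. Two distinct saddle connections pass through $S$ once each, so $S$ contributes $0$ or $\pm1$ to their intersection number.

A shortest curve in a nontrivial free homotopy class is either a chain of saddle connections or a regular closed geodesic. The latter can be slid to the boundary of its cylinder, where it becomes such a chain. By bilinearity of $\Int$, \emph{the supremum in \eqref{def} may be taken over pairs of saddle connections}. Reversing a curve, we may also replace $\Int$ by $|\Int|$.

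Call a primitive vector $(p,q)$ \emph{even} or \emph{odd} according to the parity of $pq$. Two odd vectors have even determinant, so every basis of $\Z^2$ contains an even vector. The matrices $T$ and $R$ preserve parity. If $|p|>|q|>0$, then $T$ or $T^{-1}$ lowers $|p|$, while $R$ exchanges $|p|$ and $|q|$. Hence the even vectors form the $\Gamma$-orbit of $(1,0)$, and the odd vectors that of $(1,1)$. Since affine homeomorphisms preserve $|\Int|$, we may use $\Gamma$ to normalize holonomies.

Let $e_j$ and $f_j$ be the bottom and left sides of $Q_j$, oriented rightwards and upwards. Let $\kappa$ be the core curve of the horizontal cylinder formed by $Q_1$ alone. It is homologous to $e_1$ and to $e_2$, and
\begin{equation}\label{kappa}
\Int(\kappa,f_1)=1,\qquad \Int(\kappa,f_2)=0.
\end{equation}

\begin{lemma}\label{parallel}
Let $v$ be a primitive vector. The maximum of $|\Int(\alpha,\beta)|$ over saddle connections $\alpha,\beta$ of holonomy $v$ is $0$ if $v$ is even, and $1$ if $v$ is odd. If $v$ is the holonomy of a regular closed geodesic, then $v$ is even.
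\end{lemma}

\begin{proof}
For even $v$ we may assume $v=(1,0)$. For even $j$, the core curve of the row $Q_j\cup Q_{j+1}$ is homologous to both $e_j+e_{j+1}$ and $e_{j-1}+e_{\tau(j+1)}$. Starting from $e_1$ and $e_2$, we see by induction that every $e_j$ is homologous to a combination of horizontal core curves. These are disjoint, so $\Int(e_i,e_j)=0$ for all $i,j$.

For odd $v$ we may assume $v=(1,1)$. Distinct parallel saddle connections meet only at $S$, so the maximum is at most $1$. The diagonals of $Q_1$ and $Q_2$ are homologous to $f_1+\kappa$ and $f_2+\kappa$. The even case gives $\Int(f_1,f_2)=0$, so $\Int(f_2+\kappa,f_1+\kappa)=1$ by \eqref{kappa}. Finally, a regular segment of holonomy $(1,1)$ starting on $e_j$ ends on $e_{\tau\sigma(j)}\neq e_j$, so it is not closed.
\end{proof}

\subsection{Pairs of directions and hyperbolic geodesics}

For a primitive vector $v=(p,q)$, put $r(v)=-p/q\in\R\cup\{\infty\}$. Let $v$ and $v'=(p',q')$ be non-parallel. For a suitable sign, $\zeta=\pm(p+qz)/(p'+q'z)$ is an isometry of $\Hy$ taking $\gamma_{r(v),r(v')}$ to the imaginary axis. The distance $\delta$ from $\zeta$ to this axis satisfies $\cosh\delta=|\zeta|/\operatorname{Im}\zeta$ and $\sinh\delta=|\operatorname{Re}\zeta|/\operatorname{Im}\zeta$. Therefore
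\begin{equation}\label{cosh}
\frac{y\,|\det(v,v')|}{|p+qz|\,|p'+q'z|}=\frac1{\cosh d(z,\gamma_{r(v),r(v')})},
\end{equation}
\begin{equation}\label{sinh}
\sinh d(z,\gamma_{r,\infty})=\frac{|x-r|}{y},\qquad
\sinh d(z,\gamma_{r,r'})=\frac{|(x-r)(x-r')+y^2|}{|r-r'|\,y}.
\end{equation}

Call a pair of non-parallel primitive vectors $v,v'$ \emph{special} if there is an even primitive vector $c$ with
\[
|\det(c,v)|\leq1\quad\text{and}\quad|\det(c,v')|\leq1.
\]

\begin{lemma}\label{Z}
The set $\cZ$ is the union of the geodesics $\gamma_{r(v),r(v')}$ over all special pairs. It is closed and symmetric under $z\mapsto-\bar z$. In the interior of $\cD$ it coincides with $\cZ_0\cup R\cZ_0$.
\end{lemma}

\begin{proof}
For $c=(1,0)$, the condition above says that $r(v),r(v')\in\Z\cup\{\infty\}$. The even vectors form the orbit of $(1,0)$, and $r(Tv)=T^{-1}r(v)$, $r(Rv)=R\,r(v)$. This proves the first assertion. The reflection $z\mapsto-\bar z$ preserves $\cZ_0$ and normalizes the action of $\Gamma$, so it preserves $\cZ$.

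The set $\cD\cup R\cD$ is the ideal quadrilateral with vertices $-1,0,1,\infty$. Its translates by powers of $T$ fill the convex hull of $\Z\cup\{\infty\}$, which contains $\cZ_0$. As $T\cZ_0=\cZ_0$, we get $\cZ=\Gamma F$ with $F=(\cZ_0\cup R\cZ_0)\cap\cD$. Now $F$ is closed, because $\Z\cup\{\infty\}$ is compact, and the images of $\cD$ under $\Gamma$ form a locally finite tiling. The remaining assertions follow.
\end{proof}

\subsection{Saddle connections and intersection}

\begin{lemma}\label{gap}
Let $v,v'$ be non-parallel primitive vectors and $b=|\det(v,v')|$. Let $\alpha,\beta$ range over the saddle connections of holonomies $v,v'$. Then:
\begin{enumerate}
\item[(i)] $|\Int(\alpha,\beta)|\leq b$ for all $\alpha,\beta$;
\item[(ii)] if the pair $v,v'$ is special, equality holds for some $\alpha,\beta$;
\item[(iii)] if it is not special, $|\Int(\alpha,\beta)|\leq\frac79\,b$ for all $\alpha,\beta$.
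\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (ii). We may assume $c=(1,0)$, so that up to sign each of $v,v'$ is $(1,0)$ or of the form $(p,1)$. The side $e_1$ has holonomy $(1,0)$ and class $\kappa$. For each $p$, the cylinder $Q_1$ is crossed by a saddle connection of holonomy $(p,1)$ and class $p\kappa+f_1$. By \eqref{kappa}, the intersection number of any two of these curves is the determinant of their holonomies.

For (i) and (iii), complete $v$ to a basis $(v,c)$ of $\Z^2$ with $v'=av+bc$. Adding a multiple of $v$ to $c$, and reversing $\alpha$ if necessary, we arrange that $0\leq a\leq b/2$. The surface is tiled by $n$ parallelograms with sides $v$ and $c$, all of whose corners are at $S$. We draw them as unit squares, with $v$ horizontal and $c$ vertical. Then $\alpha$ is the bottom side of a square $P$, and $\beta$ is a segment of width $a$ and height $b$. Away from $S$, it meets the horizontal sides at $b-1$ points, at heights $1,\dots,b-1$; we call them \emph{crossings}. If $N$ of the crossings do not lie on $\alpha$, then
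\[
|\Int(\alpha,\beta)|\leq(b-1-N)+1=b-N.
\]
This proves (i).

If $b=1$, one of $v,v'$ is even, so the pair is special. If $b=2$, then $a=1$; one of $c$ and $v+c$ is even, and both have determinant $\pm1$ with $v$ and $v'$, so the pair is again special. For (iii) we thus have $b\geq3$, and $1\leq a<b/2$ since $a$ and $b$ are coprime.

The vertical sides cut $\beta$ into $a$ open arcs, each of height $b/a>2$. Each arc contains at least $m=\lceil b/a\rceil-1$ crossings. Note that $m\geq2$, whence $b/a\leq m+1\leq\frac32m$. We claim that $N\geq am/3$, and use the inequality $\lfloor j/2\rfloor\geq j/3$, valid for integers $j\geq2$.

\smallskip
\textbf{First case:} the top side of $P$ is not $\alpha$. After a crossing on $\alpha$, the next crossing of the same arc, if there is one, lies on the top side of $P$, hence not on $\alpha$. So $N\geq a\lfloor m/2\rfloor\geq am/3$.

\smallskip
\textbf{Second case:} the top side of $P$ is $\alpha$. Then $P$ forms a vertical cylinder by itself, so $c$ is even by Lemma \ref{parallel}. Since $|\det(c,v)|=1$, $|\det(c,v')|=a$ and the pair is not special, we have $a\geq2$. Each arc either lies in this cylinder or avoids $\alpha$. Two consecutive arcs cannot both lie in it: otherwise the right side of $P$ would be glued to its left side, and $P$ would be the whole surface. So $N\geq\lfloor a/2\rfloor m\geq am/3$.

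\smallskip
In both cases $N\geq am/3\geq\frac29\,b$, which proves (iii).
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $k=(9+i\sqrt{143})/14$.

\begin{lemma}\label{far}
For $z\in\cD$ we have $\sinh d(z,\cZ)\leq1/\sqrt{143}$, with equality exactly when $z=k$ or $z=-\bar k$.
\end{lemma}

\begin{proof}
By symmetry we may assume $x\geq0$. We use the isometric change of coordinate $w=\xi+i\eta=1/(1-z)$ (Figure \ref{wplane}). It takes $k$ to $w_0=(5+i\sqrt{143})/12$, and the region $\mathcal{A}=\cD\cap\{x\geq\frac12\}$ to
\[
\{0\leq\xi\leq\tfrac12,\ |w-1|\geq1\}.
\]
Consider the following geodesics, where $m$ runs over the integers $\geq2$:
\[
\begin{array}{c|cccc}
\text{in the coordinate }z&\gamma_{1,\infty}&\gamma_{1,1-m}&\gamma_{1/2,\infty}&\gamma_{0,2}\\ \hline
\text{in the coordinate }w&\xi=0&\xi=1/m&|w-1|=1&|w|=1.
\end{array}
\]
They lie in $\cZ$, as do their mirror images in the line $x=\frac12$; note that $\gamma_{1/2,\infty}=R\gamma_{-2,0}$.

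\smallskip
\textbf{Points other than $k$.} Suppose that $z\in\mathcal{A}$ satisfies $\sinh d(z,\gamma)\geq1/\sqrt{143}$ for every $\gamma$ in the table. We show that $z=k$. Put $t=\eta/\sqrt{143}$, so that $\eta<12t$. By \eqref{sinh},
\begin{equation}\label{three}
\xi\geq t,\qquad|\xi-\tfrac1m|\geq t\ \ (m\geq2),\qquad|w|^2-2\xi\geq2t,\qquad\big||w|^2-1\big|\geq2t.
\end{equation}
Choose $m\geq2$ with $\frac1{m+1}\leq\xi\leq\frac1m$. Then $2t\leq\frac1{m(m+1)}$, so
\[
\frac{2m+1}{(m+1)^2}\leq\xi(2-\xi)\leq\eta^2<144\,t^2\leq\frac{36}{m^2(m+1)^2}.
\]
Hence $m^2(2m+1)<36$, which forces $m=2$. The same inequalities give $144\,t^2>\frac59>\frac49$, so
\[
\tfrac13+t\leq\xi\leq\tfrac12-t,\qquad\tfrac1{18}<t\leq\tfrac1{12}.
\]
If $|w|<1$, adding the last two inequalities of \eqref{three} gives $\xi\leq\frac12-2t$, hence $t\leq\frac1{18}$, a contradiction. Therefore $|w|^2\geq1+2t$, and
\[
143\,t^2=|w|^2-\xi^2\geq1+2t-(\tfrac12-t)^2,\qquad\text{that is,}\qquad(12t-1)(12t+\tfrac34)\geq0.
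\]
Thus $t=\frac1{12}$ and $\xi=\frac5{12}$, which means $z=k$.

This proves the strict inequality of the lemma on $\mathcal{A}\setminus\{k\}$. If $z\in\cD$ and $0\leq x\leq\frac12$, its mirror image $1-\bar z$ lies in $\mathcal{A}$, and it differs from $k$ because $|1-\bar k|^2=\frac67<1$. The mirrored geodesics then give the strict inequality at $z$.

\smallskip
\textbf{The point $k$.} The point $w_0$ lies in the open triangle $\Delta=\{\frac13<\xi<\frac12,\ |w|>1\}$. By \eqref{sinh}, it satisfies $\sinh d=1/\sqrt{143}$ for each of the three geodesics bounding $\Delta$, and these lie in $\cZ$. It remains to check that $\cZ$ does not meet $\Delta$.

Points of $\Delta$ satisfy $|z|>1>|z-1|$ and $x<1$. They therefore lie in the strip $\frac12<x<1$ and in the interior of $\cD$. By Lemma \ref{Z}, only the geodesics making up $R\cZ_0$ and $\cZ_0$ need to be examined. The former have endpoints in $\{\infty,0,\pm1,\pm\frac12,\pm\frac13,\dots\}$, so each is a vertical line outside the strip or lies in $|z|\leq1$. Among the latter, those meeting the strip are the $\gamma_{r,r'}$ with integers $r\leq0$ and $r'\geq1$. If $r'\geq2$, the geodesic lies in $|z-1|\geq1$. If $r'=1$, it is the line $\xi=1/(1-r)$. None of these meets $\Delta$.
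\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=4.5]
\fill[gray!25] (0.3333,1.3)--(0.3333,0.9428) arc (70.53:60:1)--(0.5,1.3)--cycle;
\draw (-0.1,0)--(0.85,0);
\foreach \a in {0,0.1667,0.2,0.25,0.3333,0.5}{\draw (\a,0)--(\a,1.3);}
\draw (0,1) arc (90:45:1) node[right] {$|w|=1$};
\draw (0,0) arc (180:107:1) node[right] {$|w-1|=1$};
\fill (0.4167,0.9965) circle (0.009) node[above] {$w_0$};
\node at (0.4167,1.22) {$\Delta$};
\node[below] at (0,0) {$0$};
\node[below] at (0.25,0) {$\frac14$};
\node[below] at (0.3333,0) {$\frac13$};
\node[below] at (0.5,0) {$\frac12$};
\end{tikzpicture}
\caption{The geodesics of Lemma \ref{far} in the coordinate $w$.}\label{wplane}
\end{figure}

We now prove \eqref{formula}. Let $z\in\cD$. By Subsection \ref{staircase}, $\KVol(X_s(z))/n$ is the supremum of
\[
\frac{y\,|\Int(\alpha,\beta)|}{l(\alpha)\,l(\beta)}
\]
over pairs of saddle connections. We sort these pairs into three classes.

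By Lemma \ref{parallel}, parallel pairs contribute the supremum of $y/|p+qz|^2$ over odd vectors $(p,q)$. For such a vector $|p|,|q|\geq1$. Since $|x|\leq1\leq|z|$,
\[
|p+qz|^2-\big((1-|x|)^2+y^2\big)\geq(p^2-1)-2(|pq|-1)|x|+(q^2-1)|z|^2\geq(|p|-|q|)^2\geq0,
\]
and the left side vanishes for one of the vectors $(1,\pm1)$. So parallel pairs contribute exactly $J(z)$.

By Lemma \ref{gap}(i) and (ii), Equation \eqref{cosh} and Lemma \ref{Z}, pairs with special holonomies contribute exactly $1/\cosh d(z,\cZ)$. This is at least $\sqrt{143/144}$ by Lemma \ref{far}.

By Lemma \ref{gap}(iii) and \eqref{cosh}, all other pairs contribute at most $7/9<\sqrt{143/144}$. This proves \eqref{formula}, and the four properties follow.

\smallskip
(a) By Lemma \ref{far}, $1/\cosh d(z,\cZ)\geq\sqrt{143/144}$, with equality only at $k$ and $-\bar k$. At these two points $J=\operatorname{Im}w_0=\sqrt{143/144}$ as well.

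(b) We have $J>1$ on $V$. On $\cD$ we have $y^2\geq1-x^2\geq1-|x|$, so $J(z)\geq1/(y+y^3)$, which tends to infinity as $z\to\pm1$.

(c) Outside $V$, both terms of the maximum in \eqref{formula} are at most $1$. The first equals $1$ exactly on $\partial V$. The second equals $1$ exactly on $\cZ$, because $\cZ$ is closed.

(d) On $\cD$ we have $J(z)\leq1/y$ and $\sinh d(z,\cZ)\leq\sinh d(z,\gamma_{0,\infty})\leq1/y$. So the first term tends to $0$ and the second to $1$. \qed

\begin{remark}\label{boundary}
The point $z=(19+25i)/29$ has $w=\frac25+i$. It lies in $\Delta$, hence in $\cD\setminus\cZ$. Yet $J(z)=1$, so $z\notin V$ and $\KVol(X_s(z))=2s-1$. Thus $\partial V$ cannot be left out of (c).
\end{remark}

\end{document}
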